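\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cok}{\mathrm{Cok}}

\title{The geometric fixed points of the real topological cyclic homology of $\Z/2^\ell$ and of truncated Witt vectors}
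\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We determine the homotopy type of $\TCR(W_\ell(k);2)^{\phi\Z/2}$ for every perfect field $k$ of characteristic $2$ and every $\ell\ge2$. In particular we give closed formulas for all its homotopy groups in the case of $\Z/2^\ell$. For $\Z/4$ this completes a computation of Read, and corrects it in degrees $1$ to $5$. The main tool is an explicit splitting of the Tate spectrum of $W_\ell(k)$, which also yields all the non-abelian derived functors of $M\mapsto(M\otimes M)^{C_2}$ at the residue field. Assuming the comparison with normal $L$-theory announced by Harpaz, Nikolaus and Shah, we deduce the genuine symmetric $L$-groups of $\Z/2^\ell$ in all non-negative degrees.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Real topological cyclic homology extends trace methods from algebraic $K$-theory to the $K$-theory of forms. It assigns to a ring with involution $A$ a genuine $\Z/2$-spectrum $\TCR(A;2)$. The underlying spectrum is $\mathrm{TC}(A;2)$, while the geometric fixed points
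\[X(A):=\TCR(A;2)^{\phi\Z/2}\]
are closely tied to $L$-theory. All our rings are commutative, with trivial involution. For $A=\Z/2^\ell$ the underlying homotopy groups are accessible through the algorithm of Antieau, Krause and Nikolaus \cite{AKN}. We will see that the homotopy groups of $X(A)$ have a closed form.

Our starting point is the formula of Dotto, Moi and Patchkoria \cite{DMP},
\begin{equation}\label{eq:equaliser}
X(A)\simeq\mathrm{hofib}\Big((\THR(A)^{\phi\Z/2})^{C_2}\xrightarrow{\,r-f\,}\THR(A)^{\phi\Z/2}\Big).
\end{equation}
They use it to compute $X(A)$ for perfect $\F_2$-algebras and for $2$-torsion-free rings with perfect reduction modulo $2$. This covers a perfect field $k$ of characteristic $2$ and its Witt vectors $W(k)$, but none of the intermediate quotients $W_\ell(k)=W(k)/2^\ell$ with $\ell\ge2$. Park \cite{Park} filters $\TCR$ of such rings by syntomic cohomology (see also \cite{AKQ}), which gives information about equivariant slices.

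Read \cite{Read} studied \eqref{eq:equaliser} for $\Z/4$. With computer assistance he found the homotopy groups of its terms up to degree $6$. He gave values for $\pi_iX(\Z/4)$ for $i\le1$ and short exact sequences for $2\le i\le5$, and he proved that $\log_2|\pi_iX(\Z/4)|$ lies between $(i^2-1)/8$ and $(i+2)(9i+20)/8$.

In this paper we carry out the computation in every degree, for all the rings $W_\ell(k)$, and solve all the extension problems. Write $\bar\lambda\in k$ for the residue class of a Witt vector $\lambda$, and let $\wp k=\{\mu+\mu^2:\mu\in k\}$. Let $U_\ell$ be the quotient of the additive group $\{\lambda\in W(k):\bar\lambda\in\F_2\}$ by $4W(k)$ if $\ell=2$, and by $\{4\mu:\bar\mu\in\wp k\}$ if $\ell\ge3$. For $k=\F_2$ these groups are $\Z/4$ and $\Z/8$. Put $\nu=0$ if $\ell=2$ and $\nu=1$ if $\ell\ge3$.

\begin{introtheorem}\label{thm:main}
Let $k$ be a perfect field of characteristic $2$ and let $A=W_\ell(k)$ with $\ell\ge2$. Then $X(A)=\TCR(A;2)^{\phi\Z/2}$ is a sum of Eilenberg--MacLane spectra. Its homotopy groups vanish below degree $-1$, and for all $j\ge0$ there are isomorphisms of abelian groups
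\begin{align*}
\pi_{4j-1}X(A)&\cong k/\wp k\oplus k^{j(2j+1)},\\
\pi_{4j}X(A)&\cong U_\ell\oplus W_2(k)^{2j}\oplus k^{j(2j-1)},\\
\pi_{4j+1}X(A)&\cong(\Z/2)^\nu\oplus k^{(j+1)(2j+1)},\\
\pi_{4j+2}X(A)&\cong k^{(j+1)(2j+1)}.
\end{align*}
\end{introtheorem}

Thus the homotopy type is the same for all $\ell\ge3$. Moreover $\log_2|\pi_iX(\Z/2^\ell)|=i^2/8+O(i)$, so Read's lower bound has the correct leading term. The first groups are as follows.
\[\begin{array}{ccc}
i&\pi_iX(\Z/4)&\pi_iX(\Z/2^\ell),\ \ell\ge3\\\hline
-1&\Z/2&\Z/2\\
0&\Z/4&\Z/8\\
1&\Z/2&(\Z/2)^2\\
2&\Z/2&\Z/2\\
3&(\Z/2)^4&(\Z/2)^4\\
4&(\Z/4)^3\oplus\Z/2&\Z/8\oplus(\Z/4)^2\oplus\Z/2\\
5&(\Z/2)^6&(\Z/2)^7\\
6&(\Z/2)^6&(\Z/2)^6\\
7&(\Z/2)^{11}&(\Z/2)^{11}
\end{array}\]
For $1\le i\le5$ the groups $\pi_iX(\Z/4)$ are smaller than those stated in \cite[Theorems~2.22 and~2.30]{Read}. The cause is an error in the description of $r$ in that paper. In Remark~\ref{rem:discrepancy} we exhibit it by a connectivity argument which is independent of our computation.

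As in \cite{DMP} and \cite{Read}, we decompose \eqref{eq:equaliser} by splitting $(H\underline A)^{\phi\Z/2}$ as an $A$-module. The new feature is that our splitting, constructed in Section~\ref{sec:decomp}, is given by explicit cycles in a Tate complex. We can therefore write down classes on which the values of $r$ and $f$ are visible, and then prove by a count of lengths that they generate. No computer calculation is needed.

The diagonal summands of the decomposition compute the non-abelian derived functors $L_i^{(n)}F_A$, in the sense of Dold and Puppe \cite{DP}, of $F_A(M)=(M\otimes_AM)^{C_2}$. For $\Z/4$, \cite[Theorem~3.16]{Read} determines their values at $\Z/2$, except that two possibilities remain when $i\equiv0,1\bmod4$. In Section~\ref{sec:nadf} we settle these cases and treat all $W_\ell(k)$.

\begin{introtheorem}\label{thm:nadf}
Let $A$ be as in Theorem~\ref{thm:main}, let $i\ge0$ and put $h=\lfloor i/2\rfloor$. For $0\le n\le h$ we have
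\[L_i^{(n)}F_A(k)\cong\begin{cases}
k^h\oplus W_2(k)&\text{if $i\equiv0\bmod4$,}\\
k^{h+1}&\text{if $i\equiv2\bmod4$,}\\
k^{h+2}&\text{if $i$ is odd.}\end{cases}\]
For $h<n\le i$ the group is $k^{i-n+1}$, and for $n>i$ it is zero.
\end{introtheorem}

Although the groups in Theorem~\ref{thm:main} are not periodic, a generator $t$ of $\pi_4X(\Z)\cong\Z/8$ acts on them. We describe this action in Section~\ref{sec:periodicity}. An exponent $\infty$ denotes a countably infinite direct sum.

\begin{introtheorem}\label{thm:t}
Let $A=\Z/2^\ell$ with $\ell\ge2$. Multiplication by $t$ is injective on $\pi_*X(A)$. The localisation $\pi_*X(A)[t^{-1}]$ is $(\Z/2)^\infty$ in degrees not divisible by $4$. In degree $0$ it is the sum of the image of $\pi_0X(A)$ and a complement isomorphic to $(\Z/4)^\infty\oplus(\Z/2)^\infty$.
\end{introtheorem}

\subsection*{Relation to $L$-theory}
\addcontentsline{toc}{subsection}{Relation to \texorpdfstring{$L$}{L}-theory}

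Write $L^q$, $L^{gs}$ and $L^s$ for quadratic, genuine symmetric and $4$-periodic symmetric $L$-theory. In non-negative degrees $L^{gs}_*$ agrees with Ranicki's original non-periodic symmetric $L$-groups \cite[Theorem~5]{CDH}. Harpaz, Nikolaus and Shah \cite{HNS} have announced a natural fibre sequence
\begin{equation}\label{eq:HNS}L^q(R)\to L^{gs}(R)\to X(R),\end{equation}
which Read uses to show that $L^{gs}_i(\Z/4)\to L^s_i(\Z/4)$ is not an isomorphism for large $i$. We know of no published proof of \eqref{eq:HNS}, so we treat it as a hypothesis. It is used only in the following corollary.

\begin{introcorollary}
Assume the fibre sequence \eqref{eq:HNS}, and let $A=\Z/2^\ell$ with $\ell\ge2$.
\begin{enumerate}[(i)]
\item For all $j\ge0$ we have
\begin{align*}
L^{gs}_{4j}(A)&\cong\Z/8\oplus(\Z/4)^{2j}\oplus(\Z/2)^{j(2j-1)+\nu},\\
L^{gs}_{4j+1}(A)&\cong(\Z/2)^{(j+1)(2j+1)+\nu},\\
L^{gs}_{4j+2}(A)&\cong(\Z/2)^{(j+1)(2j+1)},\\
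L^{gs}_{4j+3}(A)&\cong(\Z/2)^{(j+1)(2j+3)}.
\end{align*}
\item Assume also that $L^{gs}(R)\to X(R)$ is multiplicative, for the ring structure of Section~\ref{sec:norm}. Then $L_i^{gs}(A)\to L_i^s(A)$ is injective for all $i\ge0$, and
\[L_i^s(A)\cong\begin{cases}\Z/8\oplus(\Z/4)^\infty\oplus(\Z/2)^\infty&\text{if $4\mid i$,}\\(\Z/2)^\infty&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{introcorollary}
\begin{proof}
We use the following classical facts \cite{Wall,Ran}. The group $L_i^q(A)\cong L_i^q(\F_2)$ is $\Z/2$ for $i$ even and zero for $i$ odd. The map $L^q_{4j+2}(\Z)\to L^q_{4j+2}(\F_2)$ is an isomorphism, and $L_3^q(\Z)=L^{gs}_{4j+2}(\Z)=0$. A generator $t$ of $L_4^{gs}(\Z)\cong\Z$ acts invertibly on $L^q_*$, and $L^s_*=L^{gs}_*[t^{-1}]$.

It follows that $L^q_{4j+2}(A)\to L^{gs}_{4j+2}(A)$ is zero. The image of $L^q_{4j}(A)$ is generated by $t^j\omega$, where $\omega$ is the form $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ on $A^2$. We claim that $\omega\ne0$ in $L^s_0(A)$. For $\ell\ge3$ it is detected by the determinant $L_0^s(A)\to A^\times/{\pm}(A^\times)^2\cong\Z/2$.

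For $\ell=2$ we use the classical Pontryagin square. Suppose that $C\to A^2$ is a Lagrangian, with $C$ a bounded complex of free modules. The image of $H_0(C/2)$ in $\F_2^2$ is a line, so there is $x\in C_0$ with $dx\in2C$ whose image $y\in A^2$ is non-zero modulo $2$. Let $T$ be the swap on $C\otimes C$. As $4=0$, we have $d(x\otimes x)=(1-T)(dx\otimes x)$ and $d(dx\otimes x)=0$. So $x\otimes x$ extends to a cycle of $(C\otimes C)_{hC_2}$. The pulled back form takes the value $\omega(y,y)=2$ on this cycle, and hence is not null-homotopic. This contradiction proves the claim.

The long exact sequence of \eqref{eq:HNS} and Theorem~\ref{thm:main} now give the last three formulas of (i), together with an extension
\[0\to\Z/2\{t^j\omega\}\to L^{gs}_{4j}(A)\to\pi_{4j}X(A)\to0.\]
For $\ell\ge3$ the determinant splits it. For $\ell=2$, splitting the vector $(1,1,1)$ off $\langle1,1,1\rangle$ gives $\langle1,1,1\rangle\cong\langle-1\rangle\oplus\omega$, so $\omega=4$. Thus $L^{gs}_{4j}(A)$ is a $\Z/8$-module in which $t^j$ has order $8$. The element $t^j$ therefore generates a summand, whose complement is the quotient of $\pi_{4j}X(A)$ by an element of order $4$. This proves (i).

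Since $L_3^q(\Z)=0$, the class $t$ maps to a generator of $\pi_4X(\Z)$. Under the assumption of (ii), Theorem~\ref{thm:t} and the claim show that $t$ acts injectively on $L_i^{gs}(A)$ for $i\ge0$. The groups $L^s_i(A)$ are obtained by repeating the argument for (i) with $t$ inverted, using Theorem~\ref{thm:t} in place of Theorem~\ref{thm:main}.
\end{proof}

In the situation of (ii), the comparison map fails to be an isomorphism in every degree $i\ge0$, and it is surjectivity that fails. (The argument for non-injectivity in \cite{Read} tacitly takes the periodic groups to be finite.)

\section{Preliminaries and conventions}

In this section $A$ is any commutative ring. We identify $HA$-module spectra with objects of the derived $\infty$-category of $A$, and an unadorned $\otimes$ is the derived tensor product over $A$. We write $T$ for the swap on a tensor square, so that on chains $T(x\otimes y)=(-1)^{|x||y|}y\otimes x$.

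\subsection{The relative norm and the equaliser formula}\label{sec:norm}

Let $N$ be the Hill--Hopkins--Ravenel norm from spectra to $C_2$-spectra. Put $\Phi=(H\underline A)^{\phi C_2}$, regarded as a commutative $A$-algebra through the Frobenius map $HA\simeq(NHA)^{\phi C_2}\to\Phi$. For an $A$-module spectrum $M$ define
\[N_A(M)=H\underline A\otimes_{NHA}NM,\qquad Q(M)=N_A(M)^{C_2}.\]
We recall some standard properties of the norm (see \cite{HHR} and \cite{DMP}). The functor $N_A$ is symmetric monoidal and preserves filtered colimits. The underlying module with $C_2$-action of $N_A(M)$ is $M\otimes M$ with the swap, and its geometric fixed points are $\Phi\otimes M$. With $\sigma$ the sign representation, we have
\begin{align}
N_A(\Sigma M)&\simeq\Sigma^{1+\sigma}N_A(M),\notag\\
N_A(M\oplus M')&\simeq N_A(M)\oplus N_A(M')\oplus\big((C_2)_+\wedge(M\otimes M')\big).\label{eq:sum}
\end{align}
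Restriction, passage to geometric fixed points and transfer give natural maps
\[f:Q(M)\to M\otimes M,\qquad r:Q(M)\to\Phi\otimes M,\qquad\tr:M\otimes M\to Q(M).\]
The fibre of $r$ is $(M\otimes M)_{hC_2}$, and we have $r\circ\tr\simeq0$ and $f\circ\tr\simeq1+T$. Since $N_A(M)$ is an $H\underline A$-module, the groups $\pi_iQ(M)$ are $A$-modules, the maps $f$ and $\tr$ are $A$-linear, and Frobenius reciprocity gives
\begin{equation}\label{eq:two}\tr(f(g))=2g\qquad\text{for }g\in\pi_iQ(M).\end{equation}
Smashing $N_A(M)$ with the cofibre sequence $(C_2)_+\to S^0\to S^\sigma$ gives an exact sequence of $A$-modules
\begin{equation}\label{eq:DP}
\pi_{i+2}Q(\Sigma M)\xrightarrow{f}\pi_i(M^{\otimes2})\xrightarrow{\tr}\pi_iQ(M)\to\pi_{i+1}Q(\Sigma M)\xrightarrow{f}\pi_{i-1}(M^{\otimes2}).
\end{equation}
This is the suspension sequence of Dold and Puppe \cite{DP}, also used in \cite[Lemma~3.7]{Read}.

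\begin{theorem}[{\cite[Theorems A and C]{DMP}}]\label{thm:DMP}
The spectrum $X(A)$ is naturally the homotopy equaliser of $f,r:Q(\Phi)\to\Phi\otimes\Phi$. For $k$ a perfect field of characteristic $2$,
\begin{align*}
X(k)&\simeq\bigoplus_{n\ge0}\big(\Sigma^{2n-1}H(k/\wp k)\oplus\Sigma^{2n}H\F_2\big),\\
X(\Z)&\simeq\bigoplus_{n\ge0}\big(\Sigma^{4n-1}H\F_2\oplus\Sigma^{4n}H\Z/8\oplus\Sigma^{4n+1}H\F_2\big).
\end{align*}
\end{theorem}

This is \eqref{eq:equaliser}, under the identification $\THR(A)^{\phi\Z/2}\simeq N_A(\Phi)$. The order of the two factors in the target of $r$ does not matter, because $Tf\simeq f$. Both $f$ and $r$ are ring maps, and we give $X(A)$ the resulting natural ring structure.

\subsection{Chain models}

By a \emph{complex} we mean a bounded below chain complex of finitely generated free $A$-modules. For a complex $C$, let $Q^t(C)=\bigoplus_{s\in\Z}e_s(C\otimes C)$, where $|e_sw|=|w|-s$ and
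\[d(e_sw)=e_{s+1}(1-(-1)^sT)w+(-1)^se_s\,dw.\]
Let $Q^h(C)$ be the subcomplex where $s\ge0$. For bounded $C$ these compute $(C\otimes C)^{tC_2}$ and $(C\otimes C)^{hC_2}$. Up to signs they are the hyperquadratic and symmetric complexes of Ranicki \cite{Ran}. For unbounded $C$ it is important that we use direct sums.

\begin{lemma}\label{lem:tate}
There is an $A$-module structure on $A^t=(HA)^{tC_2}$, an $A$-linear connective cover $\Phi\to A^t$, and a natural pullback square
\[\begin{tikzcd}
Q(C)\ar[r,"r"]\ar[d]&\Phi\otimes C\ar[d]\\
Q^h(C)\ar[r]&Q^t(C)\simeq A^t\otimes C
\end{tikzcd}\]
whose right hand map is induced by $\Phi\to A^t$. The left hand map is $A$-linear, and its composite with the projection onto the coefficient of $e_0$ is $f$.
\end{lemma}
\begin{proof}
For bounded $C$ this is the Tate square of $N_A(C)$. On perfect modules the functor $C\mapsto(C\otimes C)^{tC_2}$ is exact, since the Tate construction vanishes on induced objects (compare \cite[Proposition~III.1.1]{NS}). Exact functors from perfect $A$-modules to spectra are equivalent to $A$-modules, via $Y\mapsto Y\otimes-$. This gives the module structure on $A^t$ and identifies the right hand map. Taking $C=A$ shows that $\Phi\to A^t$ has the same cofibre as $HA\to(HA)^{hC_2}$. This cofibre is concentrated in negative degrees and $\Phi$ is connective, so the map is a connective cover. For general $C$, take the colimit over the skeleta.
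\end{proof}

We will use the lemma as follows. If $w$ is a cycle of $Q^h(C)$ whose class in $H_iQ^t(C)$ comes from $y\in\pi_i(\Phi\otimes C)$, then there is $g\in\pi_iQ(C)$ with $r(g)=y$ and with $f(g)$ represented by the coefficient of $e_0$ in $w$.

We also need to know that the suspension isomorphism of $\pi_*(A^t\otimes-)$ is Ranicki's shift. Write $\bar x\in\Sigma C$ for the element corresponding to $x\in C$, so that $d\bar x=-\overline{dx}$. Tate cohomology is killed by $2$, so overall signs play no role.

\begin{lemma}\label{lem:susp}
The suspension isomorphism $H_iQ^t(C)\to H_{i+1}Q^t(\Sigma C)$ is induced by
\[S\big(e_s(x\otimes y)\big)=(-1)^{s+|x|}e_{s+1}(\bar x\otimes\bar y).\]
\end{lemma}
\begin{proof}
Let $I$ have basis $o,\iota$ in degrees $0,1$, with $d\iota=o$, so that $I\otimes C$ is the cone on $C$. To suspend a cycle $w=\sum e_sw_s$, we choose $c\in Q^t(I\otimes C)$ with $dc=w$ and project it to $Q^t(\Sigma C)$.

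Identify $(I\otimes C)^{\otimes2}$ with $I^{\otimes2}\otimes C^{\otimes2}$, and put $a=o\otimes\iota$ and $b=\iota\otimes\iota$. Then $db=a-Ta$ and $Tb=-b$. The cycle condition says that $dw_{s+1}=((-1)^s-T)w_s$, and so
\begin{align*}
d\sum_s(-1)^se_s(T^sa\otimes w_s)&=w+\sum_se_{s+1}\big((a-Ta)\otimes w_s\big),\\
d\sum_s(-1)^se_{s+1}(b\otimes w_s)&=-\sum_se_{s+1}\big((a-Ta)\otimes w_s\big).
\end{align*}
We can take $c$ to be the sum of the two chains on the left, and this projects to $S(w)$.
\end{proof}

\section{The homotopy of \texorpdfstring{$\TCR(W_\ell(k))^{\phi\Z/2}$}{TCR(W(k)) geometric fixed points}}

From now on $A=W_\ell(k)$, with $k$ perfect of characteristic $2$ and $\ell\ge2$. For $\lambda\in A$ we write $\sqrt\lambda\in k$ for the square root of $\bar\lambda$. Put
\[c_p=\begin{cases}1&\text{if $p$ is odd,}\\2^{\ell-2}&\text{if $p$ is even.}\end{cases}\]
The annihilator of $2c_p$ is $2c_{p+1}A$. Hence $\Sigma^nk$ is resolved by the complex $P[n]$ with one basis element $x_a$ in each degree $a\ge n$, and differential
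\[dx_a=2c_{a-n}x_{a-1}\qquad(\text{where }x_{n-1}=0).\]

\subsection{Decomposition of the equaliser formula}\label{sec:decomp}

We begin by attaching Tate cycles to cycles modulo $2$.

\begin{definition}
Let $C$ be a complex, let $x\in C_p$ satisfy $dx=2x'$, and let $m\in\Z$. With $s=p-m$, define $\theta_m(x)\in Q^t(C)_{p+m}$ by
\[\theta_m(x)=\begin{cases}
e_s(x\otimes x)-(-1)^pe_{s-1}(dx\otimes x)+(-1)^p\,2e_{s-2}(x'\otimes x')&\text{for $m$ even,}\\
2^{\ell-1}e_s(x\otimes x)&\text{for $m$ odd.}\end{cases}\]
\end{definition}

The element $x'$ is unique modulo $2^{\ell-1}C$, so $\theta_m(x)$ depends only on $x$. It is natural for chain maps, and $\theta_m(\lambda x)=\lambda^2\theta_m(x)$.

\begin{lemma}\label{lem:theta}
The chain $\theta_m(x)$ is a cycle, and $S\theta_m(x)=\theta_m(\bar x)$.
\end{lemma}
\begin{proof}
For $m$ odd, $d(e_s(x\otimes x))$ is divisible by $2$, so $\theta_m(x)$ is a cycle. For $m$ even put $\epsilon=(-1)^p=(-1)^s$. Using $2\,dx'=0$ we find
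\begin{align*}
d\big(e_s(x\otimes x)\big)&=e_s(\epsilon\,dx\otimes x+x\otimes dx),\\
d\big(e_{s-1}(dx\otimes x)\big)&=e_s(dx\otimes x+\epsilon\,x\otimes dx)+e_{s-1}(dx\otimes dx),\\
d\big(2e_{s-2}(x'\otimes x')\big)&=e_{s-1}(dx\otimes dx),
\end{align*}
and these cancel in $d\theta_m(x)$. The second claim follows term by term from the formula for $S$.
\end{proof}

\begin{proposition}\label{prop:split}
There are $A$-linear maps $\gamma_m:\Sigma^mk\to A^t$, for $m\in\Z$, such that for every complex $C$ the map
\[H_p(C/2)=\pi_{p+m}(\Sigma^mk\otimes C)\xrightarrow{\gamma_m\otimes C}\pi_{p+m}(A^t\otimes C)=H_{p+m}Q^t(C)\]
sends $[x]$ to $[\theta_m(x)]$. They induce equivalences of $A$-modules
\[\bigoplus_{m\in\Z}\Sigma^mk\simeq A^t,\qquad\bigoplus_{m\ge0}\Sigma^mk\simeq\Phi.\]
\end{proposition}
\begin{proof}
Let $P_{\le q}$ be the $q$-skeleton of $P[0]$ and let $D_q$ be its dual. After adjusting signs, $D_q$ has a basis $\xi_0,\dots,\xi_q$ with $|\xi_a|=-a$ and $d\xi_{a-1}=2c_a\xi_a$. For any $A$-module $Y$ we have $\pi_m(Y\otimes D_q)=[\Sigma^mP_{\le q},Y]$, and $[\xi_0]\in\pi_0(k\otimes D_q)$ corresponds to the augmentation $P_{\le q}\to k$.

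The classes $[\theta_m(\xi_0)]\in\pi_m(A^t\otimes D_q)$ are compatible under the projections $D_{q+1}\to D_q$. They therefore give compatible homotopy classes $\Sigma^mP_{\le q}\to A^t$. By the Milnor sequence these extend to a map $\gamma_m$ on the colimit $\Sigma^mk$. By construction the desired formula holds for $\xi_0\in D_q$.

Now let $x\in C_0$ with $dx\in2C$, and choose $q$ so that $C$ vanishes below degree $-q$. Starting from $w_0=x$, choose $w_a$ with $dw_{a-1}=2c_aw_a$. This can be continued inductively, because $2c_a\,dw_a=0$ implies $dw_a\in2c_{a+1}C$. Then $\xi_a\mapsto w_a$ is a chain map $D_q\to C$, and the formula for $x$ follows by naturality. Lemmas~\ref{lem:susp} and~\ref{lem:theta} extend it to $x$ of any degree.

Finally take $C=A$. The group $H_mQ^t(A)$ is $A/2$ for $m$ even and $2^{\ell-1}A$ for $m$ odd. On $\pi_m$ the map $\gamma_m$ is $\lambda\mapsto\lambda^2$ or $\lambda\mapsto2^{\ell-1}\lambda^2$ respectively. Both are bijective since $k$ is perfect. This gives the first equivalence, and the second follows by taking connective covers.
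\end{proof}

\begin{remark}
In the language of Weiss \cite{Weiss}, the $\gamma_m$ form a universal chain bundle over $A$. For $m$ even our cycle is modelled on the universal chain bundle of $\Z$, for which see also Banagl and Ranicki \cite{BR}. For $\Z/4$, the existence of a splitting of $\Phi$ was proved by a different method in \cite[Lemma~2.2]{Read}.
\end{remark}

Fix a degree $i$. For $m+n\le i$, let $[m,n]$ be the class of $x_{i-m}$ in
\[H_{i-m}(P[n]/2)=\pi_i(\Sigma^mk\otimes\Sigma^nk)=\mathrm{Tor}^A_{i-m-n}(k,k)\cong k.\]
It is the unique non-zero class coming from $\mathrm{Tor}^{\Z/2^\ell}(\F_2,\F_2)$, so the swap takes $[m,n]$ to $[n,m]$. Note that a degree $i$ cycle of $P[n]\otimes P[n]$ represents $\bar\lambda[n,n]$, where $\lambda$ is its coefficient of $x_n\otimes x_{i-n}$. We write
\[V_i=\pi_i(\Phi\otimes\Phi),\qquad G_i^n=\pi_iQ(\Sigma^nk).\]

\begin{corollary}\label{cor:decomp}
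The group $V_i$ has $k$-basis the $[m,n]$ with $m,n\ge0$ and $m+n\le i$, and
\[\pi_iQ(\Phi)=\bigoplus_{n\ge0}G_i^n\ \oplus\bigoplus_{\substack{0\le m<n\\m+n\le i}}k\cdot\tr[m,n].\]
On the second sum $r=0$ and $f(\tr[m,n])=[m,n]+[n,m]$. On $G_i^n$ the map $f$ takes values in the span of $[n,n]$, the map $r$ takes values in the span of the $[m,n]$ with $m\ge0$, and $r(\lambda g)=\sqrt\lambda\,r(g)$.
\end{corollary}
\begin{proof}
Everything except the last formula follows from Proposition~\ref{prop:split} and \eqref{eq:sum}, as in \cite[Lemma~4.3]{DMP}. By the proposition, $\pi_i(\Phi\otimes\Sigma^nk)\to H_iQ^t(P[n])$ is injective and sends $\lambda[m,n]$ to $\lambda^2[\theta_m(x_{i-m})]$. Its composite with $r$ is $A$-linear for the scalar action on chains, by Lemma~\ref{lem:tate}. This gives the last formula.
\end{proof}

\subsection{Non-abelian derived functor computations}\label{sec:nadf}

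We now construct generators of $G_i^n$. Throughout, $i\ge0$ and $h=\lfloor i/2\rfloor$. Call a pair $(m,n)$ with $m,n\ge0$ and $m+n\le i$ \emph{regular} if one of the following holds:
\[m<h;\qquad m=h\text{ and $h$ is odd};\qquad(m,n)=(h,h+1).\]

\begin{lemma}\label{lem:regular}
For each regular pair there is $g_{m,n}\in G_i^n$ with $r(g_{m,n})=[m,n]$ and $f(g_{m,n})=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tate} it suffices to show that $\theta_m(x_{i-m})$ lies in $Q^h(P[n])$ and that its coefficient of $e_0$ is divisible by $2$. Here $s=i-2m$. If $m<h$ then $s\ge2$. If $m=h$ is odd then $s\ge0$, and $2^{\ell-1}$ is even. If $(m,n)=(h,h+1)$ then $s=1$ and $dx_{i-m}=0$. In each case the claim follows from the definition of $\theta_m$.
\end{proof}

\begin{lemma}\label{lem:extra}
Let $0\le n\le h$.
\begin{enumerate}[(i)]
\item If $i\equiv0$ or $3\bmod4$, there is $\zeta_n\in G_i^n$ with $f(\zeta_n)=[n,n]$. For $i\equiv0\bmod4$ we can arrange that $r(\zeta_h)=[h,h]$.
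\item If $i\equiv1\bmod4$, there are $u_n,v_n\in G_i^n$ with
\begin{align*}
r(u_n)&=[h,n],&f(u_n)&=c_{n+1}[n,n],\\
r(v_n)&=[h+1,n],&f(v_n)&=c_n[n,n].
\end{align*}
\end{enumerate}
In particular $f:G_i^n\to k\cdot[n,n]$ is surjective if $i\not\equiv2\bmod4$.
\end{lemma}
\begin{proof}
Put $\kappa_a=c_{a-n}$ and $\varepsilon_a=(-1)^{a(a+1)/2}$. In $P[n]\otimes P[n]$ consider
\[z=\sum_{a=n}^{i-n}\lambda_a\,x_a\otimes x_{i-a},\qquad\lambda_a=\begin{cases}\varepsilon_a&\text{if $i$ is odd,}\\\varepsilon_a\kappa_{a+1}&\text{if $i$ is even.}\end{cases}\]
The coefficient of $x_a\otimes x_{i-1-a}$ in $dz$ is $2(\lambda_{a+1}\kappa_{a+1}+(-1)^a\lambda_a\kappa_{i-a})$. This is zero, because $\kappa_a$ depends only on the parity of $a$. As $\lambda_n=\pm1$, the cycle $z$ represents $[n,n]$. The identity $\varepsilon_{a+b}=(-1)^{ab}\varepsilon_a\varepsilon_b$ gives $Tz=\varepsilon_iz$.

(i) Here $Tz=z$, so $e_0z$ is a cycle of $Q^h(P[n])$. By Proposition~\ref{prop:split}, its class in $H_iQ^t(P[n])$ is a finite linear combination of the $\theta_m(x_{i-m})$ with $m\in\Z$. Those with $m<0$ lie in $Q^h(P[n])$ and have even coefficient of $e_0$, as in the previous proof. After subtracting these terms from $e_0z$ we can apply Lemma~\ref{lem:tate} to obtain $\zeta_n$. If $i\equiv0\bmod4$ and $n=h$ we simply use the cycle $\theta_h(x_h)=e_0(x_h\otimes x_h)$.

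(ii) Here $h$ is even and $i=2h+1$. Take half of $z$, namely $w=\varepsilon_h\sum_{a=n}^h\varepsilon_a\,x_a\otimes x_{i-a}$. The calculation of $dz$ gives $dw=2\kappa_{h+1}x_h\otimes x_h$, so
\[\beta:=d(e_{-1}w)=e_0(1+T)w-2\kappa_{h+1}e_{-1}(x_h\otimes x_h).\]
On the other hand
\begin{align*}
\theta_h(x_{h+1})&=e_1(x_{h+1}\otimes x_{h+1})+2\kappa_{h+1}e_0(x_h\otimes x_{h+1})-2\kappa_{h+1}^2e_{-1}(x_h\otimes x_h),\\
\theta_{h+1}(x_h)&=2\kappa_h\kappa_{h+1}e_{-1}(x_h\otimes x_h).
\end{align*}
Hence $\theta_h(x_{h+1})-\kappa_{h+1}\beta$ and $\theta_{h+1}(x_h)+\kappa_h\beta$ are cycles of $Q^h(P[n])$, with Tate classes $[h,n]$ and $[h+1,n]$. Let $u_n$ and $v_n$ be the resulting elements of $G_i^n$. The coefficient of $x_n\otimes x_{i-n}$ in $(1+T)w$ is $\pm1$. So $f(u_n)=\kappa_{h+1}[n,n]$ and $f(v_n)=\kappa_h[n,n]$, as required since $h$ is even.

The last assertion follows because one of $c_n$ and $c_{n+1}$ equals $1$.
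\end{proof}

We call the elements chosen in Lemmas~\ref{lem:regular} and~\ref{lem:extra} the \emph{standard generators}. Their values under $r$ and $f$ show the following.
\begin{equation}\label{eq:indep}
\parbox{0.8\textwidth}{An $A$-linear combination of standard generators of $G_i^n$ is killed by both $r$ and $f$ if and only if all its coefficients lie in $2A$.}
\end{equation}

\begin{theorem}\label{thm:G}
The module $G_i^n$ is the direct sum of the cyclic submodules spanned by its standard generators. Each of these is isomorphic to $k$, except that $A\zeta_n\cong W_2(k)$ when $i\equiv0\bmod4$.
\end{theorem}
\begin{proof}
We induct on $i-2n$. If $i<2n$ then $r:G_i^n\to\pi_i(\Phi\otimes\Sigma^nk)$ is bijective, since the fibre of $r$ is $2n$-connective. In this range every pair $(m,n)$ with $0\le m\le i-n$ is regular, and the claim follows.

Let $i\ge2n$. The number $q$ of standard generators is $h+1$ for $i$ even and $h+2$ for $i$ odd. The sequence \eqref{eq:DP} gives an exact sequence
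\[G_{i+2}^{n+1}\xrightarrow{f}k\xrightarrow{\tr}G_i^n\to J\to0,\]
where $J$ is the kernel of $f$ on $G_{i+1}^{n+1}$. We claim that $J$ has length $q$. If $i=2n$ then $J=G_{2n+1}^{n+1}\cong k^{n+1}$, as required. If $i>2n$, the inductive hypothesis and the two lemmas give the following table, which proves the claim.
\[\begin{array}{cccc}
i\bmod4&\text{length of }G_{i+1}^{n+1}&f\text{ on }G_{i+1}^{n+1}&\text{length of }J\\\hline
0&h+2&\text{onto }k&h+1\\
1&h+2&\text{zero}&h+2\\
2&h+2&\text{onto }k&h+1\\
3&h+3&\text{onto }k&h+2
\end{array}\]

Suppose first that $i\not\equiv0\bmod4$. Then $f:G_{i+2}^{n+1}\to k$ is surjective by Lemma~\ref{lem:extra}, so $G_i^n$ has length $q$. By \eqref{eq:indep}, the map $A^q\to G_i^n$ defined by the standard generators has kernel contained in $2A^q$. Comparing lengths, it induces an isomorphism $k^q\cong G_i^n$.

Now let $i\equiv0\bmod4$. The module $G_{i+2}^{n+1}$ belongs to the same stage of the induction, and has just been shown to be spanned by the $g_{m,n+1}$. So $f$ vanishes on it. Hence $\tr:k\to G_i^n$ is injective and $G_i^n$ has length $h+2$. By \eqref{eq:two} we have $2g_{m,n}=0$, $2\zeta_n=\tr[n,n]\ne0$ and $4\zeta_n=0$. Together with \eqref{eq:indep}, this shows that the standard generators define an injection $k^h\oplus A/4\to G_i^n$. The lengths agree, so it is an isomorphism.
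\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nadf}]
For any commutative ring $A$ and discrete module $M$ we have $L_i^{(n)}F_A(M)\cong\pi_iQ(\Sigma^nM)$, by \cite[Corollary~2.11]{Read}. Now count the generators in Theorem~\ref{thm:G}.
\end{proof}

\begin{remark}\label{rem:discrepancy}
For $A=\Z/4$ and $i\le6$, Corollary~\ref{cor:decomp} and Theorem~\ref{thm:G} reproduce the computer calculation of $\pi_iQ(\Phi)$ in \cite[Theorem~2.14]{Read}. Our disagreement with that paper concerns the map $r$. According to \cite[Proposition~2.21]{Read}, the image of $r$ on $G_i^n$ has order $2$. But the fibre of $r:Q(\Sigma^n\F_2)\to\Phi\otimes\Sigma^n\F_2$ is $2n$-connective, so $r$ maps $G_i^n$ onto $(\Z/2)^{i-n+1}$ whenever $n\le i\le2n$. This already contradicts the proposition for $n=1$ and $i=2$.

The gap is in \cite[Lemma~2.17(i)]{Read}, which asserts that $r$ kills every off-diagonal simplicial cycle. The target of $r$ is a simplicial spectrum which is not levelwise discrete. So the vanishing of the diagonal part of a cycle only shows that its image has lower skeletal filtration. The results of \cite[Section~3]{Read} do not use this lemma.
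\end{remark}

\subsection{Action of the map \texorpdfstring{$r-f$}{r-f} on homotopy}\label{sec:action}

Let $K_i$ and $\Cok_i$ be the kernel and cokernel of $r-f:\pi_iQ(\Phi)\to V_i$. Both vanish for $i<0$, since $Q(\Phi)$ and $\Phi\otimes\Phi$ are connective. Theorem~\ref{thm:DMP} gives short exact sequences
\begin{equation}\label{eq:ses}0\to\Cok_{i+1}\to\pi_iX(A)\to K_i\to0.\end{equation}

\begin{proposition}\label{prop:ker}
For $j\ge0$ these groups are as follows.
\[\begin{array}{ccc}
i&K_i&\Cok_i\\\hline
4j-1&k^{j(2j+1)}&0\\
4j&U_2\oplus W_2(k)^{2j}\oplus k^{j(2j-1)}&k/\wp k\\
4j+1&(\Z/2)^\nu\oplus k^{(j+1)(2j+1)}&(k/\wp k)^\nu\\
4j+2&k^{(j+1)(2j+1)}&0
\end{array}\]
The identifications with $k/\wp k$ are given by the coefficient of $[2j,2j]$.
\end{proposition}
\begin{proof}
We may assume $i\ge0$. Write $\pi_iQ(\Phi)=R\oplus R'$, where $R$ is spanned by the $\tr[m,n]$ with $m<n$ and the $g_{m,n}$ with $m\le n$, and $R'$ is spanned by the remaining standard generators. Let $V'\subseteq V_i$ be spanned by all the $[m,n]$, omitting $[h,h]$ if $h$ is even.

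Every pair with $0\le m\le n$ and $m+n\le i$ is regular, except for $(h,h)$ with $h$ even. Moreover
\begin{align*}
(r-f)(\lambda g_{m,n}+\mu\,\tr[m,n])&=(\sqrt\lambda+\bar\mu)[m,n]+\bar\mu[n,m]\qquad(m<n),\\
(r-f)(\lambda g_{n,n})&=\sqrt\lambda\,[n,n].
\end{align*}
So $r-f$ maps $R$ bijectively onto $V'$. Let $\rho:R'\to V_i/V'$ be the map induced by $r-f$. It follows that $\Cok_i\cong\operatorname{coker}\rho$, and that projection to $R'$ identifies $K_i$ with $\ker\rho$.

If $h$ is odd then $V'=V_i$, so $K_i\cong R'$ and $\Cok_i=0$. The module $R'$ has basis the $g_{m,n}$ with $n<m\le h$, together with $\zeta_0,\dots,\zeta_h$ if $i$ is odd. Its dimension is $\binom{2j+2}2$ for $i=4j+2$ and $\binom{2j}2+2j$ for $i=4j-1$.

If $h=2j$ then $V_i/V'\cong k$. The generators of $R'$ are the $j(2j-1)$ elements $g_{m,n}$ with $n<m<h$, and the elements of Lemma~\ref{lem:extra}. By Corollary~\ref{cor:decomp}, $\rho$ vanishes on all the corresponding summands except those in $G_i^h$. For $i=4j$ we have
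\[\rho(\lambda\zeta_h)=\sqrt\lambda+\bar\lambda,\]
with kernel $U_2$ and image $\wp k$. The $\zeta_n$ with $n<h$ contribute $W_2(k)^{2j}$ to $\ker\rho$. For $i=4j+1$ we have
\[\rho(\lambda u_h+\mu v_h)=\sqrt\lambda+\bar\lambda+2^{\ell-2}\bar\mu.\]
If $\ell=2$ this is surjective with kernel isomorphic to $k$. If $\ell\ge3$ it has image $\wp k$ and kernel $\F_2\oplus k$. The $u_n$ and $v_n$ with $n<h$ contribute $k^{4j}$, and $j(2j-1)+4j+1=(j+1)(2j+1)$.
\end{proof}

\subsection{Resolving the extension problems}

It remains to analyse \eqref{eq:ses} for $i=4j-1$, and for $i=4j$ with $\ell\ge3$. In this subsection $h=2j$.

\begin{lemma}\label{lem:odd}
The sequence \eqref{eq:ses} splits for $i=4j-1$.
\end{lemma}
\begin{proof}
We compare with the ring $k$, indicating its invariants by a subscript. Let $\alpha\in\pi_h\Phi_k$ be the class of $e_{-h}$. The map $A\to k$ sends $\lambda[h,h]\in V_{2h}$ to $\lambda(\alpha\otimes\alpha)$.

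Split the $k$-module $\Phi_k$ as $\bigoplus_{m\ge0}\Sigma^mk$, using $\alpha$ in degree $h$. The only summand of $\pi_{2h}Q_k(\Phi_k)$ contributing to the coefficient of $\alpha\otimes\alpha$ in $r-f$ is
\[\pi_{2h}Q_k(\Sigma^hk)=\pi_{2h}^{C_2}(\Sigma^{h+h\sigma}H\underline k)\cong k.\]
If $x$ generates $\Sigma^hk$, the elements of this group are given by the cycles $e_0(\mu x\otimes\mu x)$ for $\mu\in k$. By Lemma~\ref{lem:susp}, $r-f$ takes such an element to $(\mu+\mu^2)(\alpha\otimes\alpha)$. Hence $\Cok_{4j}=k/\wp k$ injects into the corresponding cokernel for $k$.

It follows that $\pi_{4j-1}X(A)$ embeds in $K_{4j-1}\oplus\pi_{4j-1}X(k)$. This group is killed by $2$, by Proposition~\ref{prop:ker} and Theorem~\ref{thm:DMP}. So \eqref{eq:ses} is a sequence of $\F_2$-vector spaces.
\end{proof}

Now let $\ell\ge3$ and $i=4j$. Write $K[2]$ for the $2$-torsion subgroup of a group $K$. Lifting to $\pi_{4j}X(A)$ and doubling defines a homomorphism
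\[\delta:K_{4j}[2]\to\Cok_{4j+1}=k/\wp k.\]
An abelian group of bounded exponent is a direct sum of cyclic groups, and $k/\wp k$ is killed by $2$. So the restriction of \eqref{eq:ses} to any subgroup $K\subseteq K_{4j}$ is determined by $\delta|_{K[2]}$. The elements $2\lambda\zeta_n=\tr(\lambda[n,n])$ lie in $K_{4j}[2]$, and we can evaluate $\delta$ on them.

\begin{lemma}\label{lem:delta}
We have $\delta(2\lambda\zeta_n)=0$ for $n<h$, and $\delta(2\lambda\zeta_h)=\bar\lambda$ modulo $\wp k$.
\end{lemma}
\begin{proof}
Let $B=P[n]\otimes P[n]$, and let $Y$ be the fibre of $1+T:B\to B$. Since $(f-r)\circ\tr\simeq1+T$, there is a map of fibre sequences
\[\begin{tikzcd}
Y\ar[r]\ar[d]&B\ar[r,"1+T"]\ar[d,"\tr"]&B\ar[d]\\
X(A)\ar[r]&Q(\Phi)\ar[r,"f-r"]&\Phi\otimes\Phi,
\end{tikzcd}\]
where the right hand map is the inclusion of a summand. The map $1+T$ is zero on homology, so $H_{4j}Y$ is an extension of $H_{4j}B$ by $H_{4j+1}B$, and we may compute $\delta(\tr(\lambda[n,n]))$ there. In particular it is represented by a multiple of $[n,n]\in V_{4j+1}$. For $n<h$ this vanishes in $\Cok_{4j+1}$.

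For $n=h$, model $Y$ by pairs with differential $d(y,y')=(dy,(1+T)y-dy')$. Put $y=\lambda x_h\otimes x_h$ and $y'=\lambda x_{h+1}\otimes x_h$. Then $dy'=2y=(1+T)y$, so $(y,y')$ is a cycle lifting $\lambda[h,h]$. We have
\[2(y,y')-d(y',0)=\big(0,\ \lambda(x_{h+1}\otimes x_h-x_h\otimes x_{h+1})\big),\]
and the second entry represents $\bar\lambda[h,h]\in V_{4j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:ker} and Lemma~\ref{lem:odd} give all the homotopy groups except $\pi_{4j}$ for $\ell\ge3$. In that case write
\[K_{4j}=U_2\oplus E'\oplus E'',\qquad E'\cong W_2(k)^{2j},\quad E''\cong k^{j(2j-1)},\]
as in the proof of the proposition. The elements $2\lambda\zeta_n$ lie in both $K_{4j}$ and $R'$. Hence $U_2[2]$ consists of the $2\lambda\zeta_h$, and $E'[2]$ is generated by the $2\lambda\zeta_n$ with $n<h$.

By Lemma~\ref{lem:delta}, $\delta$ vanishes on $E'[2]$ and is surjective on $U_2[2]$. Choose an $\F_2$-linear map $\psi:E''\to U_2[2]$ with $\delta\psi=\delta|_{E''}$, and replace $E''$ by $\{g-\psi(g):g\in E''\}$. Then $\delta$ vanishes on $(E'\oplus E'')[2]$, so the extension splits over $E'\oplus E''$. Over $U_2$ it has the same invariant $2\lambda\mapsto\bar\lambda$ as the extension
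\[0\to k/\wp k\xrightarrow{4}U_\ell\to U_2\to0.\]
Therefore $\pi_{4j}X(A)\cong U_\ell\oplus E'\oplus E''$.

Finally, $X(A)$ is an $X(\Z)$-module, and so is a retract of $X(\Z)\wedge X(A)$. By Theorem~\ref{thm:DMP} the latter admits an $H\Z$-module structure. Hence it is a sum of Eilenberg--MacLane spectra, and so are its retracts.
\end{proof}

\section{The periodicity operator}\label{sec:periodicity}

In this section $A=\Z/2^\ell$, and $t$ is a generator of $\pi_4X(\Z)$. The long exact sequence of the equaliser is one of $\pi_*X(\Z)$-modules, so we can study the action of $t$ term by term. Let $\alpha\in\pi_2\Phi$ be the class of $e_{-2}$.

\begin{lemma}\label{lem:tV}
The class $t$ acts on $V_*$ as multiplication by $\alpha\otimes\alpha$. This map $V_i\to V_{i+4}$ has a retraction commuting with $T$, and it induces an injection $\Cok_i\to\Cok_{i+4}$.
\end{lemma}
\begin{proof}
The class $\alpha$ is defined over $\Z$. If $x$ generates $\Sigma^2\Z$, then by Lemmas~\ref{lem:tate} and~\ref{lem:susp} the cycle $e_0(x\otimes x)$ gives an element of $\pi_4Q_\Z(\Sigma^2\Z)$ with $r=\alpha\otimes x$ and $f=x\otimes x$. Pushing forward along $\alpha:\Sigma^2\Z\to\Phi_\Z$ gives an element with $r=f=\alpha\otimes\alpha$. So some element of the cyclic group $\pi_4X(\Z)$ maps to the non-zero class $\alpha\otimes\alpha\in V_4$. As $V_4$ is killed by $2$, every generator does.

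By the periodicity of Tate cohomology, multiplication by $\alpha$ identifies $\Sigma^2\Phi$ with $\tau_{\ge2}\Phi$. This is a summand of $\Phi$ by Proposition~\ref{prop:split}. The tensor square of a retraction gives the required retraction on $V_*$.

By Proposition~\ref{prop:ker}, if $\Cok_i\ne0$ then $\Cok_i$ and $\Cok_{i+4}$ are both $\Z/2$, detected by the coefficients of $[h,h]$ and $[h+2,h+2]$. Multiplication by $\alpha$ identifies $\Sigma^2\tau_{\ge h}\Phi$ with $\tau_{\ge h+2}\Phi$, compatibly with the projections onto the lowest homotopy groups. Hence $[h+2,h+2]$ has non-zero coefficient in $t[h,h]$.
\end{proof}

\begin{lemma}\label{lem:tQ}
Multiplication by $t$ is injective on $\pi_*Q(\Phi)/2$ and on $\pi_*Q(\Phi)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:decomp}, Theorem~\ref{thm:G} and \eqref{eq:indep}, the map $(r,f)$ embeds $\pi_iQ(\Phi)/2$ in $V_i\oplus V_i$. So the first claim follows from Lemma~\ref{lem:tV}.

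It remains to prove injectivity on $2\pi_iQ(\Phi)$, which is zero unless $4\mid i$. In degrees divisible by $4$ the classes $\tr[m,n]$ with $m\le n$ are linearly independent, by Corollary~\ref{cor:decomp} and Theorem~\ref{thm:G}. So the kernel of $\tr$ on $V_i$ is $(1+T)V_i$, and by \eqref{eq:two} we have $2g=0$ if and only if $f(g)\in(1+T)V_i$. If $2tg=0$ then $tf(g)\in(1+T)V_{i+4}$. Applying the retraction of Lemma~\ref{lem:tV} gives $f(g)\in(1+T)V_i$, and so $2g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
By the two lemmas, $t$ is injective on the outer terms of \eqref{eq:ses}, and hence on $\pi_*X(A)$. In degrees not divisible by $4$, Theorem~\ref{thm:main} shows that the localisation is an increasing union of finite $\F_2$-vector spaces of unbounded dimension.

The degree $0$ part of the localisation is a module over $\pi_0X(A)$, and contains this ring as a submodule. The ring is $\Z/4$ or $\Z/8$, so it is self-injective and splits off. Since $t^j$ maps $\Cok_1$ onto $\Cok_{4j+1}$, the complement is isomorphic to $(\operatorname{colim}_jK_{4j})/K_0$.

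For $k=\F_2$ the map $\rho$ in the proof of Proposition~\ref{prop:ker} is zero in degree $4j$, so $K_{4j}$ is a summand of $\pi_{4j}Q(\Phi)$. By Lemma~\ref{lem:tQ}, the map $t:K_{4j}\to K_{4j+4}$ is therefore injective and remains injective modulo $2$. It is a pure embedding of finite groups of exponent $4$, and so it splits. By Proposition~\ref{prop:ker} its cokernel is $(\Z/4)^2\oplus(\Z/2)^{4j+1}$. Summing over $j\ge0$ gives the result.
\end{proof}

\phantomsection
\end{document}
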